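\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\def\RR{\mathbf R}
\def\EE{\mathbb E}
\def\PP{\mathbb P}
\def\dist{\operatorname{dist}}
\def\sgn{\operatorname{sgn}}
\newtheorem{Tm}{Theorem}[section]
\newtheorem{Df}[Tm]{Definition}
\newtheorem{Cr}[Tm]{Corollary}
\newtheorem{Lm}[Tm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Sampling at the rate of innovation in $L^p$]
{Sampling at the rate of innovation and Galerkin reconstruction in $L^p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $U$ be an arbitrary finite-dimensional subspace of $L^p$, $1<p\le\infty$.
We characterize, up to logarithmic factors, the densities of random samples
from which every function in $L^p$ can be approximated quasi-optimally in $U$.
The criterion is an entropy form of Landau's density condition: the signals
concentrated on sets that receive $s$ samples should carry at most about $s$
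bits. For the uniform norm it reduces to a Remez inequality, and adaptive
sampling does not help. Reconstruction is by an iterated sub-Galerkin method,
and it succeeds even when the samples are not stable on $U$. We also show that
a reproducing kernel space of dimension $n$ in $L^p$, $2<p\le\infty$, whose
projection has bounded norm admits a linear quasi-optimal reconstruction from
$O(n\log^4 n)$ samples.
\end{abstract}

\maketitle

\section{Introduction}

By Landau's theorem, a stable sampling set has in each large region
asymptotically at least as many points as there are independent bandlimited
signals concentrated there \cite{landau}. The same count holds in many
reproducing kernel spaces \cite{fghkr}, and it underlies the notion of a rate
of innovation \cite{vmb}. It is a necessary condition. The general sufficient
conditions look different. They ask for a regular kernel and small gaps
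\cite{cjs,ns}, or for a Marcinkiewicz--Zygmund inequality \cite{dkt,lmt}.
Our purpose is to give one condition that is both necessary and sufficient,
up to logarithms, with no assumption on the space.

\smallskip

We work with real functions on a $\sigma$-finite measure space $(X,\mu)$ and
with a reconstruction space $U\subset L^p$ of dimension $n\ge1$.
A {\em rate} is a measure
$$d\nu=\rho\,d\mu\quad\text{with}\quad 2\le m:=\nu(X)<\infty.$$
A {\em scheme at rate $\nu$} draws a finite random family $\Gamma$ of points,
without looking at the signal $f$, in such a way that
$$\EE\,\#(\Gamma\cap E)\le\nu(E)\quad\text{for all measurable }E.$$
It then computes $Rf\in U$ from the samples $f(\gamma)$, $\gamma\in\Gamma$,
and from its random choices. The points may be arbitrarily dependent and $R$
may be nonlinear. The scheme is {\em $D$-quasi-optimal}, $D\ge1$, if
\begin{equation}\label{qo}
\PP\big\{\|Rf-f\|_p\le D\,\dist(f,U)\big\}\ge\frac34
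\quad\text{for each }f\in L^p.
\end{equation}
This is the error bound sought by Cheng, Jiang and Sun \cite{cjs}, who obtained
it by a Galerkin method for $f$ in a reproducing kernel space with a regular
kernel. Random points allow us to ask for it on all of $L^p$.

The worst case over $U$ is well understood. For $p=2$, $O(n\log n)$ independent
samples or $O(n)$ dependent ones are enough \cite{cm,dc}. For $2<p<\infty$ the
answer is $n^{p/2}$ up to logarithms \cite{mmwy}. For $p=\infty$, $2n$ samples
give $D=O(\sqrt n)$ \cite{kpuu}, while a norming set with a bounded constant
may need exponentially many points \cite{kkt}. These results do not tell which
rates work for a given $U$.

\medskip

Consider the signals concentrated on some set of mass at most $s$,
\begin{equation}\label{conc}
U(s,\delta):=\bigcup_{\nu(E)\le s}
\big\{u\in U:\ \|u\|_p\le1,\ \|u\|_{L^p(X\setminus E)}\le\delta\big\}.
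\end{equation}
Let $H(s,\delta)$ be the logarithm of the largest number of elements of
$U(s,\delta)$ whose mutual $L^p$ distances exceed $1/2$. We say that $\nu$
satisfies the {\em innovation condition at level $\delta$} if
\begin{equation}\label{inn}
H(s,\delta)\le s\quad\text{for all }s>0.
\end{equation}
By a volume comparison, \eqref{inn} contains Landau's count: if the unit ball
of a subspace of $U$ has norm at most $\delta$ outside $E$, then that subspace
has dimension at most $\nu(E)/\log2$.

Our main result, Theorem \ref{main.thm}, says that \eqref{qo} and \eqref{inn}
are equivalent for $1<p<\infty$, up to logarithmic factors in the rate and in
the constant. In particular, independent sampling is nearly as good as any
other scheme. For $p=\infty$, \eqref{qo} is equivalent to a Remez inequality,
with no logarithm in the constant (Theorem \ref{remez.thm}). Temlyakov and
Tikhonov \cite{tt} derived Remez inequalities from discretization of the
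uniform norm. Theorem \ref{remez.thm} is a converse at the level of
reconstruction.

The difficulty is that \eqref{inn} does not make the samples stable on $U$, so
that fitting them directly has no guarantee. We instead split every functional
on $U$ into pieces, each of which is estimated accurately enough to pay for a
union bound over all pieces of its kind. These pieces serve as the test
functions of a sub-Galerkin method in the sense of \cite{cjs}.

We use several known ideas: duality of entropy \cite{bpst}, chaining, estimation
by medians of means in general norms \cite{lm}, and repeated sampling of the
residual \cite{krieg,ww}. Our results have some limits. For $p<\infty$, a
constant independent of $m$ costs $m^{1+\epsilon}$ samples in Theorem
\ref{main.thm}. Sufficiency is not proved for $p=1$, and no claim is made about
running time.

\medskip

Section \ref{banach.sec} treats the iteration in a Banach space.
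Section \ref{lp.sec} proves the main theorem, and Section \ref{unif.sec} deals
with the uniform norm. In Section \ref{rks.sec} we obtain a linear
reconstruction from nearly $n$ samples in reproducing kernel spaces, with no
decay or regularity of the kernel (Theorem \ref{rks.thm}).
Section \ref{ex.sec} gives two examples of reconstruction without stability.

Throughout, $q:=p/(p-1)$ and $\langle f,g\rangle:=\int fg\,d\mu$. The constant
$C$ is absolute, $C_p$ depends only on $p$, and both may change from line to
line. Point values on $U$ refer to fixed representatives of a basis.

\section{Sub-Galerkin reconstruction from random data}\label{banach.sec}

Let $U$ be a nonzero finite-dimensional subspace of a Banach space $B$.
We replace the test space of \cite{cjs} by a finite set.

\begin{Df}
A finite subset $\mathcal T$ of the unit ball of $B^*$ is {\rm admissible with
bound $\Lambda$} if
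\begin{equation}\label{adm}
\|u\|\le\Lambda\max_{w\in\mathcal T}|\langle u,w\rangle|,\qquad u\in U.
\end{equation}
\end{Df}

Necessarily $\Lambda\ge1$. Suppose that we have random, possibly nonlinear,
estimates $S_wf$ of $\langle f,w\rangle$. The {\em sub-Galerkin step} is
$$Gf:=\operatorname*{argmin}_{u\in U}\ \max_{w\in\mathcal T}
|\langle u,w\rangle-S_wf|,$$
where we take the minimizer that is smallest in a fixed Euclidean norm.
With independent copies $G_k$ of $G$, we iterate
\begin{equation}\label{iter}
g_0\in U,\qquad g_{k+1}=g_k+G_k(f-g_k),\quad k\ge0.
\end{equation}

\begin{Tm}\label{banach.thm}
Let $\mathcal T$ be admissible with bound $\Lambda$, and assume that
\begin{equation}\label{acc}
\PP\Big\{\max_{w\in\mathcal T}|S_wf-\langle f,w\rangle|>
\frac{\|f\|}{4\Lambda}\Big\}\le\beta\quad\text{for each }f\in B.
\end{equation}
Then for each $f\in B$ and $g_0\in U$, with probability at least $1-N\beta$,
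$$\|g_N-f\|\le7\Lambda\,\dist(f,U)+2^{-N}\|g_0-f\|.$$
\end{Tm}

\begin{proof}
Write $f=u_*+h$ with $u_*\in U$ and $\|h\|=\dist(f,U)$, and set $e_k=u_*-g_k$.
The residual $f-g_k=e_k+h$ is independent of $G_k$. Hence, with probability at
least $1-N\beta$, each of the first $N$ residuals is estimated to the accuracy
in \eqref{acc}. On this event the objective in step $k$, evaluated at $e_k$, is
at most
$$\|h\|+\frac{\|e_k\|+\|h\|}{4\Lambda}.$$
The same bound holds at the minimizer, which is $e_k-e_{k+1}$. By \eqref{adm},
$$\|e_{k+1}\|\le(2\Lambda+1/2)\|h\|+\|e_k\|/2.$$
Thus $\|e_N\|\le(4\Lambda+1)\|h\|+2^{-N}\|e_0\|$. The claim follows from the
triangle inequality, since $4\Lambda+3\le7\Lambda$.
\end{proof}

\section{Sampling and reconstruction in subspaces of $L^p$}\label{lp.sec}

Set $\kappa:=\max(2,q)$ and $\kappa':=\min(2,p)$. These are conjugate exponents.

\begin{Tm}\label{main.thm}
Let $1<p<\infty$, let $U\subset L^p$ be finite-dimensional, and let $\nu$ be a
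rate of mass $m$.
\begin{itemize}
\item[(i)] If some scheme at rate $\nu$ is $D$-quasi-optimal, then
$C\log(Dm)\,\nu$ satisfies the innovation condition at level $1/(32D)$.
\item[(ii)] Let $\nu$ satisfy the innovation condition at level
$\delta\in(0,1/2]$, and let $J\ge1$ be an integer. Then there is a
$(200J/\delta)$-quasi-optimal scheme that uses at most
$$C_p\,\delta^{-\kappa}J^{2\kappa+2}\,m^{1+1/J}\log^3(m/\delta)$$
independent points of law $\nu/m$.
\end{itemize}
\end{Tm}

Applying (ii) to the rate in (i), with $J$ the logarithm of its mass rounded
up, gives the following comparison.

\begin{Cr}
Let $1<p<\infty$. If some scheme at rate $\nu$ is $D$-quasi-optimal, then there
is a $CD\log(Dm)$-quasi-optimal scheme that uses at most
$C_pD^\kappa m\log^{2\kappa+6}(Dm)$ independent points of law $\nu/m$.
\end{Cr}

We measure samples in the unit $r:=(\rho/m)^{1/p}$, with
$r:=\chi_{\{\rho>0\}}$ for $p=\infty$. Then $\|r\|_p=1$, and a point $\gamma$
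of law $\nu/m$ satisfies
\begin{equation}\label{unit}
\EE\,\frac{|f(\gamma)|}{r(\gamma)}\le
\Big\|\frac{f(\gamma)}{r(\gamma)}\Big\|_{L^p(\PP)}\le\|f\|_p.
\end{equation}

\subsection{Necessity of the innovation condition}
We prove a slightly stronger form of Theorem \ref{main.thm}(i), which will be
used again later.

\begin{Lm}\label{nec.lem}
Let $1\le p\le\infty$ and $D\ge1$. Suppose that a scheme at rate $\nu$ satisfies
\begin{equation}\label{weak}
\PP\big\{\|Rf-f\|_p\le D\,\dist(f,U)+1/8\big\}\ge3/4
\quad\text{whenever }\|f\|_p\le1.
\end{equation}
Then $C\log(Dm)\,\nu$ satisfies the innovation condition at level
$\delta=1/(32D)$.
\end{Lm}

\begin{proof}
Let $u_1,\dots,u_N\in U(s,\delta)$ have mutual distances greater than $1/2$,
and let $E_j$ be the set associated with $u_j$ in \eqref{conc}. Define $f_j$ by
rounding $u_j\chi_{E_j}$ toward zero to an integer multiple of $\delta r$ on
$\{\rho>0\}$, and leaving it unchanged elsewhere. Then $\|f_j\|_p\le1$ and
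$\|f_j-u_j\|_p\le2\delta$. Almost surely $\Gamma\subset\{\rho>0\}$.

Let $\Omega_j$ be the event that $\|Rf_j-u_j\|_p\le1/4$ and
$$\#\Gamma\le16m,\qquad\#(\Gamma\cap E_j)\le16s,\qquad
\sum_{\gamma\in\Gamma}\frac{|f_j(\gamma)|}{r(\gamma)}\le16m.$$
Since $2\delta(D+1)+1/8\le1/4$, the first requirement has probability at least
$3/4$. Each of the others fails with probability at most $1/16$, by Markov's
inequality and \eqref{unit}. So $\PP(\Omega_j)\ge9/16$.

Fix the random choices of the scheme. If $\Omega_j$ occurs, then
$f_j/(\delta r)$ restricted to $\Gamma$ is an integer vector with at most
$k:=\lfloor16s\rfloor$ nonzero entries, each of modulus at most $16m/\delta$.
There are at most $b^k$ such vectors, where $b:=1+512m^2/\delta$. Equal samples
give equal outputs, and an output lies within $1/4$ of at most one $u_j$.
Hence at most $b^k$ of the events $\Omega_j$ occur. Taking expectations gives
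$N\le\frac{16}{9}b^k$.

If $k=0$ then $N=1$, and otherwise $N\le(2b)^k$. In both cases
$H(s,\delta)\le16\log(2b)\,s$, which is the innovation condition for the rate
$16\log(2b)\,\nu$.
\end{proof}

Two consequences of \eqref{inn} will be used often. First, $U(m,\delta)$ is the
unit ball of $U$, so $n\log2\le m$. Second, $H(1/2,\delta)<\log2$ and the set
$U(1/2,\delta)$ is symmetric, so
\begin{equation}\label{nounit}
U(1/2,\delta)\ \text{contains no unit vector.}
\end{equation}
Because $U$ is linear, \eqref{inn} also controls finer resolutions.

\begin{Lm}\label{net.lem}
Let $1\le p\le\infty$ and $0<a\le1/2$, and assume \eqref{inn}. Then every set
$\mathcal D\subset U(s,a\delta)$ contains a $2a$-net with at most
$\exp(3s\log(1/a))$ elements.
\end{Lm}

\begin{proof}
Let $v\in\mathcal D\cup\{0\}$ and $t\ge2a$. If $u\in\mathcal D$ and
$\|u-v\|_p\le t$, then $(u-v)/t\in U(2s,\delta)$. A maximal separated subset
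therefore covers these $u$ by at most $e^{2s}$ balls of radius $t/2$ centered
in $\mathcal D$. Start with the unit ball and repeat this
$\lfloor\log_2(1/a)\rfloor$ times.
\end{proof}

\subsection{Admissible test sets}
For $1<p\le\infty$ and $0<s\le m$, define the test functions that are spread
over mass $s$, and the corresponding seminorm, by
$$\mathcal W_s:=\big\{w\in L^q:\ \|w\|_q\le1,\ |w|^q\le\rho/s\big\},\qquad
|f|_s:=\sup_{w\in\mathcal W_s}\langle f,w\rangle.$$
Lemma \ref{mom.lem} below shows that $O(m)$ samples estimate
$\langle f,w\rangle$, $w\in\mathcal W_s$, with failure probability $e^{-s}$.
So we can afford about $e^s$ tests from $\mathcal W_s$. The next theorem says
that roughly this many are enough.

\begin{Tm}\label{test.thm}
Let $1<p<\infty$, assume \eqref{inn}, and put $s_j:=\frac12(2m)^{j/J}$ for
$0\le j\le J$. Then there are sets $\mathcal T_j\subset\mathcal W_{s_{j-1}}$,
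$1\le j\le J$, with
$$\log\#\mathcal T_j\le C_pJ^{\kappa}\log(2J)\,s_j,$$
whose union is admissible for $U$ with bound $24J/\delta$.
\end{Tm}

Its proof rests on two lemmas.

\begin{Lm}\label{spread.lem}
Let $1<p\le\infty$.
\begin{itemize}
\item[(i)] For each $f\in L^p$ there is a set $E$ with $\nu(E)\le s$ and
$\|f\|_{L^p(X\setminus E)}\le|f|_s$.
\item[(ii)] Let $\alpha,\beta\ge0$. If $\phi\in U^*$ satisfies
$\phi(u)\le\alpha\|u\|_p+\beta|u|_s$ on $U$, then
$\|\phi-\beta w\|_{U^*}\le\alpha$ for some $w\in\mathcal W_s$.
\end{itemize}
\end{Lm}

\begin{proof}
(i) Read $\rho^{1/p}$ and $s^{1/p}$ as $1$ when $p=\infty$. Let $t\ge0$ be the
smallest number for which $E:=\{|f|>t\rho^{1/p}\}$ has $\nu(E)\le s$, and put
$b:=\|f\|_{L^p(X\setminus E)}$. If $t=0$ then $b=0$. Otherwise the set
$F:=\{|f|\ge t\rho^{1/p}\}$ has $\nu(F)\ge s$. Testing with
$\sgn(f)(\rho/\nu(F))^{1/q}\chi_F\in\mathcal W_s$ gives $|f|_s\ge ts^{1/p}$.
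This settles the case $b\le ts^{1/p}$, which includes $p=\infty$. In the
remaining case $\sgn(f)(|f|/b)^{p-1}\chi_{X\setminus E}$ belongs to
$\mathcal W_s$, and its product with $f$ has integral $b$.

(ii) The set $\mathcal W_s$ is convex and weakly compact. (For $q=1$ it is a
closed convex subset of an order interval.) Hence
$\alpha B_{U^*}+\beta\,\mathcal W_s|_U$ is compact and convex, where $B_{U^*}$
is the dual unit ball. Its support function is $\alpha\|u\|_p+\beta|u|_s$, so it
contains $\phi$.
\end{proof}

The second lemma is a known form of the duality of entropy, cf.\ \cite{bpst}.
We include the perceptron argument for it.

\begin{Lm}\label{dual.lem}
Let $1<p<\infty$ and $0<a<1$, and let $\mathcal N$ be a finite subset of the
unit ball of $L^p$. The unit ball of $L^q$ can be split into at most
$(2\#\mathcal N+1)^{C_pa^{-\kappa}}$ classes so that
$|\langle v,\phi-\phi'\rangle|\le2a$ whenever $v\in\mathcal N$ and $\phi,\phi'$
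lie in the same class.
\end{Lm}

\begin{proof}
Let $F(x):=\|x\|_p^{\kappa'}/\kappa'$. Uniform smoothness of $L^p$ \cite{xu}
gives a constant $A_p$ with
$$F(x+y)\le F(x)+\langle y,F'(x)\rangle+A_p\|y\|_p^{\kappa'},\qquad x,y\in L^p.$$
Define $\eta$ by $A_p\eta^{\kappa'-1}=a/2$. Given $\phi$, start at $x=0$. As
long as some $v\in\pm\mathcal N$ has $\langle v,\phi-F'(x)\rangle>a$, replace
$x$ by $x+\eta v$. Each step lowers $F(x)-\langle x,\phi\rangle$ by at least
$\eta a/2$. This quantity starts at $0$ and is never below $-1$, so the process
stops after at most $2/(\eta a)=C_pa^{-\kappa}$ steps. At the final point,
$|\langle v,\phi-F'(x)\rangle|\le a$ for all $v\in\mathcal N$. Classify $\phi$
by that final point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{test.thm}]
Put $a:=1/(36J)$ and $\mathcal K_j:=U(s_j,a\delta)$. These sets increase with
$j$, and $\mathcal K_J$ is the unit ball of $U$. For $j\ge1$, apply Lemma
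\ref{dual.lem} to the $2a$-net of $\mathcal K_j$ given by Lemma \ref{net.lem}.
Choose one representative in each class, and let $\pi_j\phi$ be the
representative of $\phi$. Set $\pi_0\phi:=0$. Then $\pi_j$ takes at most
$\exp(C_pJ^\kappa\log(2J)s_j)$ values, and
\begin{equation}\label{pij}
|\langle u,\phi-\pi_j\phi\rangle|\le6a,\qquad
u\in\mathcal K_j,\ \|\phi\|_q\le1,\ 0\le j\le J.
\end{equation}
For $j=0$ this holds because \eqref{nounit} forces $\|u\|_p\le a$ on
$\mathcal K_0$.

By \eqref{pij}, the increment $\Delta_j:=\pi_j\phi-\pi_{j-1}\phi$ is bounded by
$12a$ on $\mathcal K_{j-1}$. By Lemma \ref{spread.lem}(i), $\mathcal K_{j-1}$
contains every $u\in U$ with $\|u\|_p\le1$ and $|u|_{s_{j-1}}\le a\delta$.
Homogeneity then gives
$$\langle u,\Delta_j\rangle\le12a\|u\|_p+\frac{12}{\delta}|u|_{s_{j-1}},
\qquad u\in U.$$
For each possible value of $\Delta_j$, use Lemma \ref{spread.lem}(ii) to choose
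one $w_j\in\mathcal W_{s_{j-1}}$ with
$\|\Delta_j-12w_j/\delta\|_{U^*}\le12a$. Let $\mathcal T_j$ be the set of these
choices. Its cardinality is at most the number of pairs
$(\pi_j\phi,\pi_{j-1}\phi)$, as required.

Given a unit vector $u\in U$, take $\|\phi\|_q=1$ with
$\langle u,\phi\rangle=1$. Since $\phi=(\phi-\pi_J\phi)+\sum_j\Delta_j$,
$$1\le6a+12aJ+\frac{12}{\delta}\sum_{j=1}^J\langle u,w_j\rangle
\le\frac12+\frac{12J}{\delta}\max_j|\langle u,w_j\rangle|.$$
This is \eqref{adm} with $\Lambda=24J/\delta$.
\end{proof}

\subsection{Galerkin reconstruction}
To run \eqref{iter} we still need the estimates $S_w$ and a starting point.

\begin{Lm}\label{mom.lem}
Let $1<p\le\infty$, $0<s\le m$ and $0<\tau\le1$, and let $k\ge1$ be an integer.
From one family of at most $C_p\tau^{-\kappa}km/s$ independent points of law
$\nu/m$ one can compute numbers $S_wf$, $w\in\mathcal W_s$, such that for each
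$f\in L^p$ and each $w\in\mathcal W_s$,
$$\PP\big\{|S_wf-\langle f,w\rangle|>\tau\|f\|_p\big\}\le e^{-k/8}.$$
\end{Lm}

\begin{proof}
Let $Y:=mf(\gamma)w(\gamma)/\rho(\gamma)$, and let $S_wf$ be a median of $k$
averages, each of $b:=\lceil(16/\tau)^\kappa m/s\rceil$ independent copies of
$Y$. By homogeneity we may assume $\|f\|_p=1$. We have
$\EE Y=\langle f,w\rangle$ and $\EE|Y|\le1$. Also
$|Y|\le(m/s)^{1/q}|f(\gamma)|/r(\gamma)$, so that
$\|Y\|_{L^p(\PP)}\le(m/s)^{1/q}$ by \eqref{unit}. H\"older's inequality gives
$\|Y\|_{L^{\kappa'}(\PP)}\le(m/s)^{1/\kappa}$.

Independent centered variables satisfy
$\EE|\sum Z_i|^{\kappa'}\le2\sum\EE|Z_i|^{\kappa'}$ \cite{vbe}. Hence each
average $\bar Y$ has
$$\EE|\bar Y-\EE Y|\le4\big(m/(sb)\big)^{1/\kappa}\le\tau/4,$$
and its error exceeds $\tau$ with probability at most $1/4$. By Hoeffding's
inequality, this happens for at least half of the averages with probability at
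most $e^{-k/8}$.
\end{proof}

The starting point may be very inaccurate, since \eqref{iter} converges
geometrically.

\begin{Lm}\label{start.lem}
Let $1\le p\le\infty$, assume \eqref{inn} with $0<\delta\le1/2$, and put
$\ell:=\log(m/\delta)$. There is a linear map $R_0$ into $U$, using at most
$Cm\ell^2$ independent points of law $\nu/m$, such that for each $h\in L^p$,
with probability at least $7/8$,
$$R_0u=u\ \text{ for all }u\in U\qquad\text{and}\qquad
\|R_0h\|_p\le e^{C\ell^2}\|h\|_p.$$
\end{Lm}

\begin{proof}
Draw $M:=\lceil C_0m\ell^2\rceil$ points, and put
$[f]:=(\sum_\gamma|f(\gamma)/r(\gamma)|^2)^{1/2}$. By \eqref{unit},
$\EE[f]\le M\|f\|_p$. Apply this to $h$ and to an Auerbach basis of $U$. With
probability at least $15/16$ we get
\begin{equation}\label{upper}
[h]\le32M\|h\|_p\quad\text{and}\quad[u]\le Q\|u\|_p\ \text{ on }U,
\qquad Q:=32nM.
\end{equation}

Let $k:=\lceil\log_2(2m)\rceil$, $\theta:=\delta/(4Q)$, $t_j:=2^{j-1}$ and
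$a_j:=\delta\theta^j$. By \eqref{nounit} and $t_k\ge m$, every unit vector of
$U$ lies in one of the sets
$$\mathcal D_j:=U(t_j,a_j)\setminus U(t_{j-1},a_{j-1}),\qquad1\le j\le k.$$
Lemma \ref{net.lem} provides a $2\theta^j$-net $\mathcal N_j\subset\mathcal D_j$
with $\log\#\mathcal N_j\le6t_{j-1}k\log(1/\theta)$. For $v\in\mathcal N_j$, the
set $\{|v|>a_{j-1}r\}$ has mass greater than $t_{j-1}$, since otherwise
$v\in U(t_{j-1},a_{j-1})$. The probability that the sample misses one of these
sets is at most
$$\sum_{j=1}^k\exp\big(t_{j-1}(6k\log(1/\theta)-M/m)\big).$$
As $n\le2m$, we have $k\log(1/\theta)\le C\ell(\ell+\log C_0)$. So the sum is
at most $1/16$ when $C_0$ is a large absolute constant.

Suppose that \eqref{upper} holds and that no set is missed. For a unit vector
$u\in\mathcal D_j$ and a nearest $v\in\mathcal N_j$,
$$[u]\ge[v]-2Q\theta^j\ge a_{j-1}/2\ge a_k.$$
Let $R_0$ be the least squares projection onto $U$ for the seminorm $[\cdot]$,
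and let $R_0:=0$ when that seminorm is degenerate on $U$. On our event,
$$\|R_0h\|_p\le[R_0h]/a_k\le[h]/a_k\le32M\|h\|_p/a_k\le e^{C\ell^2}\|h\|_p.
\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{main.thm}]
Part (i) follows from Lemma \ref{nec.lem}.

For (ii), let $\ell:=\log(m/\delta)$ and $g_0:=R_0f$. Apply Lemma
\ref{start.lem} to the error $h$ of a best approximation of $f$. For a suitable
integer $N\le C\ell^2$ this gives $\|g_0-f\|_p\le2^N\dist(f,U)$ with
probability at least $7/8$.

Run $N$ steps of \eqref{iter} with the tests of Theorem \ref{test.thm}, so that
$\Lambda=24J/\delta$. In each step and for each $j$, estimate the tests in
$\mathcal T_j$ from fresh points by Lemma \ref{mom.lem}, with
$$s=s_{j-1},\qquad\tau=1/(4\Lambda),\qquad
k=\lceil8\log(8NJ\,\#\mathcal T_j)\rceil.$$
Then \eqref{acc} holds with $\beta=1/(8N)$. By Theorem \ref{banach.thm},
$\|g_N-f\|_p\le8\Lambda\,\dist(f,U)$ with probability at least $3/4$. The
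iteration uses at most
$$C_pN\Big(\frac J\delta\Big)^{\kappa}\sum_{j=1}^J\frac m{s_{j-1}}
\big(J^\kappa\log(2J)s_j+\log(8NJ)\big)$$
points. Since $s_j/s_{j-1}=(2m)^{1/J}$ and $s_{j-1}\ge1/2$, the stated bound
follows.
\end{proof}

\section{Sampling in the uniform norm}\label{unif.sec}

For $p=\infty$ only the smallest scale in \eqref{inn} matters. We say that
$\nu$ satisfies the {\em Remez inequality with constant $A\ge1$} if
\begin{equation}\label{remez}
\|u\|_\infty\le A\|u\|_{L^\infty(X\setminus E)}
\quad\text{for all }u\in U\text{ and all }E\text{ with }\nu(E)\le1.
\end{equation}
An {\em adaptive} scheme may choose each point, and decide when to stop, after
seeing the earlier samples.

\begin{Tm}\label{remez.thm}
Let $U\subset L^\infty$ be finite-dimensional, and let $\nu$ be a rate of mass
$m$.
\begin{itemize}
\item[(i)] Suppose that an adaptive scheme is $D$-quasi-optimal and samples at
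rate $\nu$ on the input $f=0$. Then $4\nu$ satisfies the Remez inequality with
constant $D$.
\item[(ii)] If $\nu$ satisfies the Remez inequality with constant $A$, then
there is a $16A^2$-quasi-optimal scheme that uses at most $CA^4m\log^4(Am)$
independent points of law $\nu/m$.
\end{itemize}
\end{Tm}

The following lemma takes the place of Theorem \ref{test.thm}.

\begin{Lm}\label{norming.lem}
Assume \eqref{remez}. Then every set of full $\mu$-measure contains a finite set
$Z$ with $\log\#Z\le C\log(Am)$ and
$$\|u\|_\infty\le2A\max_{z\in Z}|u(z)|,\qquad u\in U.$$
Moreover, $\mathcal W_1$ contains an admissible set with bound $2A^2$ and at
most $\#Z$ elements.
\end{Lm}

\begin{proof}
By \eqref{remez}, Lemma \ref{spread.lem}(i) and separability of $U$, almost
every $z$ satisfies
\begin{equation}\label{pt}
|u(z)|\le\|u\|_\infty\le A|u|_1\le A\|u\|_{L^2(\nu)}\quad\text{for all }u\in U.
\end{equation}
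The last step uses $\int w^2/\rho\,d\mu\le1$ for $w\in\mathcal W_1$. Hence the
squares of an $L^2(\nu)$-orthonormal basis of $U$ sum to at most $A^2$, and
integration gives $n\le A^2m$.

Take a $1/(2A)$-net of the unit sphere of $U$ with at most $(5A)^n$ elements.
For each of its elements $v$, \eqref{remez} implies $\nu\{|v|\ge1/A\}\ge1$.
With positive probability, $\lceil2mn\log(5A)\rceil$ independent points of law
$\nu/m$ meet all these sets. Almost surely they also satisfy \eqref{pt} and lie
in the given set of full measure. Such points form the required set $Z$.

By \eqref{pt} and Lemma \ref{spread.lem}(ii) with $\alpha=0$, for each $z\in Z$
there is $w_z\in\mathcal W_1$ with $u(z)=A\langle u,w_z\rangle$ on $U$. The set
$\{w_z\}$ is admissible with bound $2A^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{remez.thm}]
(i) Let $u\in U$ and $\nu(E)\le1/4$. Run the scheme on $0$ and on $u\chi_E$ with
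the same random choices. With probability at least $1/4$, both runs succeed and
the first takes no sample in $E$. The two runs then coincide, and both return
$0$. Therefore
$$\|u\chi_E\|_\infty\le D\,\dist(u\chi_E,U)\le D\|u\|_{L^\infty(X\setminus E)}.$$

(ii) Let $\ell:=\log(Am)$, and use the tests of Lemma \ref{norming.lem}, so that
$\Lambda=2A^2$. By Lemma \ref{mom.lem}, \eqref{acc} holds with $\beta=1/(8N)$
at the cost of $CA^4m(\ell+\log N)$ points per step.

First take $g_0=0$ and $N=3$. By Theorem \ref{banach.thm}, this scheme
satisfies \eqref{weak} with $D=14A^2$. By Lemma \ref{nec.lem}, the rate
$CA^4\ell^2\nu$ satisfies the innovation condition at level $1/(448A^2)$.

Lemma \ref{start.lem} now gives, from $CA^4m\ell^4$ points and with probability
at least $7/8$, a starting point with $\|g_0-f\|_\infty\le2^N\dist(f,U)$, where
$N\le C\ell^2$. After $N$ steps of \eqref{iter}, the error is at most
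$8\Lambda\,\dist(f,U)$ with probability at least $3/4$.
\end{proof}

\section{Sampling in reproducing kernel spaces}\label{rks.sec}

As in \cite{cjs,ns}, let $V_{K,p}$ be the range of an idempotent integral
operator
$$T_0f(x)=\int_XK(x,y)f(y)\,d\mu(y).$$
We assume only that $K(x,y)=\sum_{i=1}^n\phi_i(x)\psi_i(y)$, where
$\phi_i\in L^p$ and $\psi_i\in L^q$ are biorthogonal. Let $\lambda$ be the norm
of $T_0$ on $L^p$, and take $U=V_{K,p}$. For $p<\infty$, every
$\lambda$-complemented subspace of dimension $n$ arises in this way.

\begin{Tm}\label{rks.thm}
Let $2<p\le\infty$ and $0<\epsilon\le1$. There is a linear reconstruction $R$ in
$V_{K,p}$ that uses at most
$$C_p\,\epsilon^{-2}\lambda^4\,n\log^4(2\lambda n)$$
independent, identically distributed points, such that for each $f\in L^p$,
with probability at least $3/4$,
$$\|Rf-T_0f\|_p\le\epsilon\|f-T_0f\|_p.$$
In particular, this scheme is $(1+\epsilon)(1+\lambda)$-quasi-optimal.
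\end{Tm}

Given a rate $\nu$ and a family $\Gamma$ of $M$ independent points of law
$\nu/m$, we use the random pre-reconstruction operator
$$S_\Gamma f(x):=\frac mM\sum_{\gamma\in\Gamma}
\frac{f(\gamma)}{\rho(\gamma)}K(x,\gamma).$$

\begin{Lm}\label{pre.lem}
Let $2<p\le\infty$. There is a rate $\nu$ such that
$$\EE\|S_\Gamma f-T_0f\|_p\le\tau\|f\|_p,\qquad f\in L^p,$$
whenever $0<\tau\le1$ and $M\ge C_p\tau^{-2}\lambda^4n\log(2\lambda n)$.
\end{Lm}

\begin{proof}
Let $\|f\|_p=1$.

{\em The case $p=\infty$.} We may take $(\psi_i)$ to be an Auerbach basis of its
span in $L^1$. Put $\rho:=2\lambda\sum|\psi_i|$, so that $m=2\lambda n$. For
almost every $x$ we have $\|K(x,\cdot)\|_1\le\lambda$, and hence
$|K(x,\cdot)|\le\rho/2$. If $u\in U$ and $\nu(E)\le1$, then $u=T_0u$ gives
$$\|u\|_\infty\le\tfrac12\|u\|_\infty+\lambda\|u\|_{L^\infty(X\setminus E)}.$$
So \eqref{remez} holds with $A=2\lambda$. Choose the set $Z$ of Lemma
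\ref{norming.lem} among the points $x$ above. For $z\in Z$, the variable
$mf(\gamma)K(z,\gamma)/\rho(\gamma)$ has mean $T_0f(z)$, is bounded by
$\lambda n$, and has second moment at most $\lambda^2n$. Since
$S_\Gamma f-T_0f\in U$, Bernstein's inequality gives
$$\EE\|S_\Gamma f-T_0f\|_\infty\le C\lambda\Big(
\sqrt{\frac{\lambda^2n\log(2\#Z)}M}+\frac{\lambda n\log(2\#Z)}M\Big),$$
which is at most $\tau$ for the stated $M$.

\smallskip
{\em The case $2<p<\infty$.} We change density as in \cite{jj}, using two
classical facts. First, by Lewis' theorem \cite{lewis}, $U$ has a basis $(u_i)$
such that $\Phi:=(\sum u_i^2)^{1/2}$ satisfies
$\int u_iu_j\Phi^{p-2}=\delta_{ij}$. In particular $\int\Phi^p=n$. Second, for
every $0\le v\in L^{p/(p-2)}$ there is $0\le v'\in L^{p/(p-2)}$, of no larger
norm, with $\int|T_0g|^2v\le\lambda^2\int g^2v'$ for all $g\in L^p$
\cite[Chapter VI]{gcrf}.

Put $v_0:=(\Phi^p/n)^{1-2/p}$ and $v_{k+1}:=v_k'$, and define
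$$W:=\sum_{k\ge0}2^{-k}v_k,\qquad\omega:=W^{p/(p-2)}.$$
Then $1\le\int\omega\le C_p$ and $\int|T_0g|^2W\le2\lambda^2\int g^2W$. Since
$W\ge v_0$, every $u\in U$ satisfies
$$u^2\le\Phi^2\int u^2\Phi^{p-2}\le n\omega^{2/p}\int u^2W.$$
Choose the basis $(\phi_i)$ orthonormal in $L^2(W\,d\mu)$. The last two
estimates show that $\phi_i$ and $\psi_i$ vanish almost everywhere on
$\{W=0\}$, a set that we omit from all integrals. They also give
\begin{equation}\label{rows}
\sum_i\phi_i(x)^2\le n\omega(x)^{2/p},\qquad
\int\Big(\sum_ia_i\psi_i\Big)^2\frac{d\mu}W\le2\lambda^2\sum_ia_i^2.
\end{equation}
Define
$$c(y):=\frac{\sum_i\psi_i(y)^2}{W(y)}
=\int\frac{K(x,y)^2W(x)}{W(y)}\,d\mu(x),\qquad\rho:=2\lambda^2n\omega+c.$$
By \eqref{rows}, $2\le m\le C_p\lambda^2n$.

Rosenthal's inequality \cite{rosenthal} bounds the $p$-th moment of a sum of
independent centered variables $Z_i$ by
$C_p((\sum\EE Z_i^2)^{p/2}+\sum\EE|Z_i|^p)$. Applying it at each $x$ gives
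\begin{equation}\label{ros}
\EE\|S_\Gamma f-T_0f\|_p^p\le
C_p\big((m/M)^{p/2}\,{\rm I}+(m/M)^{p-1}\,{\rm II}\big),
\end{equation}
where
$${\rm I}:=\int\Big(\int\frac{K(x,y)^2f(y)^2}{\rho(y)}\,d\mu(y)\Big)^{p/2}d\mu(x)$$
and
$${\rm II}:=\iint\frac{|K(x,y)f(y)|^p}{\rho(y)^{p-1}}\,d\mu(x)\,d\mu(y).$$
We claim that both are at most $1$.

For fixed $x$, the measure $K(x,y)^2\omega(y)^{2/p}\rho(y)^{-1}d\mu(y)$ has mass
at most $\omega(x)^{2/p}$, by \eqref{rows} and $\omega^{2/p}=\omega/W$.
H\"older's inequality for this measure yields
$${\rm I}\le\iint W(x)\frac{K(x,y)^2|f(y)|^p}{W(y)\rho(y)}\,d\mu(y)\,d\mu(x)
=\int|f|^p\frac c\rho\,d\mu\le1.$$
Next, $K(x,y)^2\le n\omega(x)^{2/p}c(y)W(y)$ by the Cauchy--Schwarz inequality.
Thus $|K(x,y)|^{p-2}\le W(x)(nc(y)W(y))^{p/2-1}$, and
$$\int|K(x,y)|^p\,d\mu(x)\le(n\omega(y))^{p/2-1}c(y)^{p/2}\le\rho(y)^{p-1}.$$
So ${\rm II}\le1$. By \eqref{ros}, $M\ge C_p\tau^{-2}m$ points suffice.
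\end{proof}

\begin{proof}[Proof of Theorem \ref{rks.thm}]
Let $\ell:=\log(2\lambda n)$, and draw all points from the law given by Lemma
\ref{pre.lem}. With $\tau=1/32$, the scheme $S_\Gamma$ satisfies \eqref{weak}
for $D=1+\lambda$. By Lemma \ref{nec.lem}, a multiple of $\nu$ of mass at most
$C_p\lambda^4n\ell^2$ satisfies the innovation condition at level $1/(32D)$.

Let $h:=f-T_0f$. Lemma \ref{start.lem} gives a linear starting point
$g_0=R_0f$ from $C_p\lambda^4n\ell^4$ points. With probability at least $7/8$
it satisfies $\|g_0-T_0f\|_p\le e^{C_p\ell^2}\|h\|_p$. Condition on such a
$g_0$, and run the approximation-projection iteration
$$g_{k+1}=g_k+S_{\Gamma_k}(f-g_k),$$
where the $\Gamma_k$ are independent and chosen as in Lemma \ref{pre.lem} with
$\tau=\epsilon/32$. Each $g_k$ is linear in $f$. Since $T_0h=0$, the errors
$e_k:=T_0f-g_k$ satisfy
$$e_{k+1}=(T_0-S_{\Gamma_k})(e_k+h).$$
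Therefore $\EE\|e_{k+1}\|_p\le\tau\,\EE\|e_k\|_p+\tau\|h\|_p$, and
$\EE\|e_N\|_p\le3\tau\|h\|_p$ for some $N\le C_p\ell^2$ independent of $f$. By
Markov's inequality, $\|e_N\|_p\le\epsilon\|h\|_p$ with conditional probability
at least $7/8$. Take $Rf:=g_N$.
\end{proof}

\section{Examples}\label{ex.sec}

In \cite{cjs}, admissibility forces the samples to be stable on $U$. Stability
is also the usual route to recovery bounds \cite{cm,lmt}. The two examples
below show that Theorems \ref{main.thm} and \ref{remez.thm} apply where that
route is closed.

\subsection{A quadratic gap for $1<p<\infty$}
Let $X$ consist of two copies of $\{1,\dots,k\}$ with counting measure. Writing
$\bar a$ for the mean of $a\in\RR^k$, set
$$U:=\{(a,\,a-\bar a):\ a\in\RR^k\}.$$
Let $\rho=1/k$ on the first copy and $\rho=1$ on the second, so that $m=k+1$.

Given $f=(f_0,f_1)$, read all of $f_1$ and one uniformly chosen entry $f_0(i)$.
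Put $b:=f_1-\bar f_1$ and $Rf:=(b+f_0(i)-b(i),\,b)$. Then $R$ is a projection
onto $U$, and
$$\EE\|Rf\|_p\le2\|b\|_p+\|f_0-b\|_p\le7\|f\|_p.$$
This scheme has rate $\nu$ and is $29$-quasi-optimal. By Theorem
\ref{main.thm}, $m(\log m)^{O(1)}$ independent points of law $\nu/m$ give the
constant $O(\log m)$.

Now draw $tm$ such points, where $t$ is an integer with $1\le t\le k/20$. With
probability at least $0.9$, at most $10t$ of them fall in the first copy.
Condition on those points, let $a$ be the indicator of the unsampled part of
the first copy, and let $u:=(a,a-\bar a)$. Then $\|u\|_p^p\ge k/2$ and
$\|a-\bar a\|_p^p\le10\cdot2^pt$. The empirical version of $\|u\|_p^p$, namely
$t^{-1}\sum_\gamma|u(\gamma)|^p/\rho(\gamma)$, has conditional mean at most
$20\cdot2^pt$. So a lower Marcinkiewicz--Zygmund inequality with a fixed
constant needs on the order of $m^2$ points from this law.

\subsection{A Remez inequality without stable samples}
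Let $X$ be the $d$-ary tree of depth $L$ with counting measure, where $d=2^L$.
Let $U$ consist of the functions whose value at each non-leaf vertex is twice
the mean of their values at its children. Put $\rho=4$ on the leaves and
$\rho=4/d$ elsewhere. Then $\log m$ is of order $L^2$.

A set $E$ with $\nu(E)\le1$ contains no leaf and at most $d/4$ vertices.
Evaluating $u\in U$ at a vertex where $|u|$ is largest gives
$$\|u\|_\infty\le\tfrac12\|u\|_\infty+2\|u\|_{L^\infty(X\setminus E)}.$$
So \eqref{remez} holds with $A=4$. By Theorem \ref{remez.thm}, $O(m\log^4m)$
independent points of law $\nu/m$ give a quasi-optimal reconstruction with an
absolute constant.

Draw instead the much larger number $\lfloor dm/100\rfloor$ of such points. The
root is hit with probability at most $0.04$. A group of $d$ non-leaf siblings
receives $d/4$ or more hits with probability at most $(4e/25)^{d/4}$, and there
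are at most $2^{L^2}$ such groups. For large $L$, none of these events occurs
with probability at least $0.9$.

In that case define $u\in U$ from the root downward. Give the root the value
$1$, give every sampled non-leaf vertex the value $0$, and give equal values to
the remaining children of each vertex. The values shrink by a factor of at most
$2/3$ from one level to the next. Hence $\|u\|_\infty=1$, although every sample
of $u$ is at most $(2/3)^L$.

\end{document}
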